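\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\OO{{\mathcal O}}
\def\w{\widetilde}
\def\h{\widehat}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{On the real topology of normal surface singularities and of curves on them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give the topological classification of real normal surface singularities and of real curves on them. Four equivalence relations turn out to coincide: equivariant homeomorphism of the oriented links, isomorphism of the real resolution graphs, real deformation equivalence of the resolutions, and equivariant contactomorphism of the links. These are real analogues of theorems of Neumann, of Laufer, and of Caubel, N\'emethi and Popescu-Pampu. If the local fundamental group is not abelian, the real type is already determined by the homotopy class of the complex conjugation.
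\end{abstract}

\section{Introduction}\label{sec:Introduction}

Let $(V,0)$ be a germ of a normal complex analytic surface, let $c$ be an antiholomorphic involution of it (the complex conjugation), and let $(C,0)\subset(V,0)$ be a reduced $c$-invariant curve, possibly empty. We call $(V,C)$ a {\em real pair}. One can embed $V$ into $\C^N$ so that $c$ becomes the usual conjugation. For a small sphere $S_\varepsilon$ put
$$
L=V\cap S_\varepsilon,\qquad K=C\cap S_\varepsilon .
$$
The link $L$ is an oriented $3$-manifold and $c$ preserves its orientation. The complex tangent lines form a $c$-invariant contact structure on $L$. The link $K$ is transversal to it, and the fixed point set of $c$, which is the link of the real part of $V$, is Legendrian.

Without the involution the classification is well understood. In \cite{Neumann}, it was proved that the oriented link determines the resolution graph. Resolutions with the same graph are deformations of each other \cite{Laufer}. In \cite{CNP}, it was shown that the oriented manifold $L$ determines its contact structure up to isomorphism. This is why the words ``topology'' and ``resolution graph'' are used as synonyms, in particular in the theory of Poincar\'e series of valuations (see, e.\,g., \cite{Duke}).

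In \cite{CDG}, Campillo, Delgado and Gusein-Zade introduced Poincar\'e series in the real setting. For a plane branch they showed that two of these series determine its real topology, understood as the topology of the union of the branch and its conjugate. For several branches, or for a singular surface, the dual graph with its involution is too little to describe a real pair (Remark~\ref{rem:series}). One would like to know exactly what the real topology consists of.

Real resolution data were used in \cite{KP} to classify functions of two variables up to blow-analytic equivalence, and in \cite{Ozturk} to compute Thurston--Bennequin numbers of real links. Real contact structures were studied in \cite{OS}, with links of singularities as one of the motivations, and on lens spaces in \cite{OO}. We know of no real version of the three theorems above in the literature.

Here we prove all three for arbitrary real pairs (Theorem~\ref{theo:main}). In the language used for real projective surfaces \cite{DK}, resolutions of surface singularities are quasi-simple. Moreover, if $\pi_1(L\setminus K)$ is not abelian, it suffices to have a homeomorphism which commutes with the conjugations up to homotopy. As an application, the real type is constant in real $\mu$-constant families of surfaces in $\C^3$. We do not obtain a Poincar\'e series which is a complete invariant of the real type.

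\section{Analogues of the topological type in the real setting}\label{sec:Definitions}

Let $\pi:(X,D)\to(V,0)$ be the minimal resolution such that the union $B$ of the exceptional divisor $D$ and the strict transform of $C$ is a normal crossing divisor with smooth components. (Two components may meet several times. If $V$ is smooth and $C$ has normal crossings, $\pi$ is the blow-up of the origin.) This resolution is unique, and therefore $c$ lifts to $X$. Its fixed point set $X_\R$ is a smooth real surface, possibly empty. Let $E_\sigma$ be the components of $D$. The double points of $B$ will be called {\em special}. Objects related to a second real pair are marked with primes. One can compare two real pairs in the following ways.

\begin{enumerate}
\item[1)] The {\em real resolution graph} of $(V,C)$ is the germ along $D$ of the two-dimensional complex $B\cup X_\R$. An {\em isomorphism} of real graphs is a germ of a homeomorphism which commutes with $c$, maps $(B,D)$ onto $(B',D')$, and preserves the orientations of the components of $B$ and the self-intersection numbers of the $E_\sigma$.

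Up to isomorphism this is a finite amount of data. It consists of the weighted dual graph with its involution; the topological types of the real curves $E_\sigma=c(E_\sigma)$ together with their special points; the real parts of the normal bundles along the ovals of these curves; and, at each crossing of two real branches, the identification of the two sides of either branch with the two halves of the other one.

\item[2)] The pairs are {\em deformation equivalent} if the germs of $(X,B,c)$ and $(X',B',c)$ along $D$ and $D'$ are the fibres over $0$ and $1$ of a smooth real family. By this we mean a manifold $\mathcal X\to[0,1]$ with a fibrewise antiholomorphic involution and invariant subsets $\mathcal D\subset\mathcal B$, where $\mathcal D$ is compact. It has to be covered by charts $(z,w,\tau)$, with transition maps holomorphic in $z,w$, in which $\mathcal D$ and $\mathcal B$ are unions of some of the sets $\{z=0\}$, $\{w=0\}$.

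\item[3)] The pairs are {\em contact equivalent} if there is a contactomorphism $(L,K)\to(L',K')$ commuting with $c$.

\item[4)] The pairs are {\em topologically equivalent} if there is an orientation preserving homeomorphism $(L,K)\to(L',K')$ commuting with $c$.

\item[5)] The pairs are {\em weakly equivalent} if there is an orientation preserving homeomorphism $\varphi:(L,K)\to(L',K')$ such that $\varphi\circ c$ and $c\circ\varphi$ are homotopic as maps $L\setminus K\to L'\setminus K'$.
\end{enumerate}

\begin{theorem}\label{theo:main}
For real pairs, the relations {\rm 1)--4)} coincide. If the group $\pi_1(L\setminus K)$ is not abelian, they also coincide with {\rm 5)}.
\end{theorem}

The implications 3)$\Rightarrow$4)$\Rightarrow$5) are obvious. In Section~\ref{sec:deformation} we prove 1)$\Rightarrow$2)$\Rightarrow$3), and in Section~\ref{sec:topology} we recover the real graph from the topology.

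\section{From the real graph to the contact link}\label{sec:deformation}

Suppose that one has compact Riemann surfaces $E_\sigma$ with marked points, holomorphic line bundles $\mathcal N_\sigma$ on them, and at each marked point a local coordinate on $E_\sigma$ and a local frame of $\mathcal N_\sigma$. Suppose that some marked points are grouped in pairs. For each pair, glue the total spaces near the zero sections by exchanging the base and the fibre coordinates. The fibres over the remaining marked points play the role of the curve. If an antiholomorphic involution acts on all these data, we call the result a {\em real plumbing}. If its intersection matrix is negative definite, it is a resolution of a real pair by Grauert's criterion \cite{Grauert}.

At each special point of $X$ choose coordinates $z,w$ with $B=\{zw=0\}$, compatibly with $c$. At a real point this means that $c(z,w)$ is equal to $(\bar z,\bar w)$ or to $(\bar w,\bar z)$. These coordinates and the normal bundles $\mathcal N_\sigma$ of the components $E_\sigma$ define a real plumbing $X^0$ with the same real graph as $X$.

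\begin{lemma}\label{lemma:linear}
The resolutions $X$ and $X^0$ are deformation equivalent.
\end{lemma}

\begin{proof}
Choose non-zero meromorphic sections $\nu_\sigma$ of $\mathcal N_\sigma$ compatible with $c$. Let $P\subset D$ be a finite invariant set which meets each component and contains the special points and the zeros and poles of all $\nu_\sigma$. The curve $D\setminus P$ is Stein and hence has a Stein neighbourhood \cite{Siu}. On it the sections $\nu_\sigma$ lift to a holomorphic vector field, which we make $c$-invariant by averaging. Its flow identifies, equivariantly, the germs of $X$ and of $(D\setminus P)\times\C$ along $D\setminus P$.

Thus $X$ is glued from coordinate bidiscs at the points of $P$ and from a product over the complement of smaller discs. The overlaps are neighbourhoods of disjoint annuli. If $u$ is the coordinate on the factor $\C$ and the annulus lies on $\{w=0\}$, the gluing map has the form
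\begin{equation}\label{eqn:gluing}
z=x+u\,a(x,u),\qquad w=u\,b(x)+u^2d(x,u),\qquad b(x)\ne0 .
\end{equation}
Replace $a$ and $d$ by $\tau a$ and $\tau d$, $\tau\in[0,1]$. The map is still the identity on the annulus and has a non-degenerate differential there. It still commutes with $c$, since $\tau$ is real. There are no triple overlaps, and the strict transform of $C$ does not meet the overlaps. So one gets a smooth real family with the fibres $X$ at $\tau=1$ and $X^0$ at $\tau=0$.
\end{proof}

\begin{proposition}\label{prop:deformation}
Real pairs with isomorphic real graphs are deformation equivalent.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:linear} we may assume that $X$ and $X'$ are real plumbings. Let $g$ be an isomorphism of their real graphs. Changing signs of coordinates, we may assume that, at each crossing of real branches, $g$ preserves the quadrant $\{z>0,\ w>0\}$. After an equivariant isotopy, the maps $g:E_\sigma\to E'_\sigma$ are diffeomorphisms equal to the identity in the chosen coordinates near the special points.

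We lift $g$ to an equivariant smooth isomorphism of the complex line bundles $\mathcal N_\sigma$ and $\mathcal N'_\sigma$ preserving the frames. For a pair of conjugate components this is possible because the degrees are equal. Let $E_\sigma$ be invariant. The map $g$ identifies the sides of the ovals. Hence it gives an isomorphism of the real parts of the bundles, and this isomorphism can be chosen to preserve the frames at the real special points. Let $A\subset E_\sigma/c$ be the union of the boundary and the images of the discs around the special points. The only obstruction to an equivariant extension lies in
$$
H^2(E_\sigma/c,A;\,\w\Z)\cong\Z .
$$
Here $\w\Z$ is the orientation system, because the conjugation acts on $\pi_1(\C^*)$ by $-1$. Twice this obstruction is the difference of the degrees, so it vanishes.

Now one has two complex structures on the same curves and two holomorphic structures on the same bundles, and they coincide near the special points. Describe the former by invariant Riemannian metrics and the latter by invariant connections, all standard near the special points, and interpolate linearly. On a curve the $(0,1)$-part of any connection defines a holomorphic structure, and local holomorphic coordinates and frames can be chosen to depend smoothly on the parameter. The plumbings of these data form the required family.
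\end{proof}

\begin{proposition}\label{prop:contact}
Deformation equivalent real pairs are contact equivalent.
\end{proposition}

\begin{proof}
Consider first a smooth family, over $[0,1]$, of closed contact manifolds with transversal links. By Gray's theorem and the isotopy extension theorem for contact submanifolds \cite[Sections 2.2 and 2.6]{Geiges}, the field $\partial/\partial\tau$ has a lifting which preserves the contact structures and the links. Such liftings form an affine space. If an involution acts on the family, one can therefore average, and all the members are equivariantly isomorphic. It remains to join $L$ and $L'$ by such a family.

Call a $c$-invariant function $\psi$, defined near $D$ outside $D$, {\em admissible} if locally
\begin{equation}\label{eqn:admissible}
\psi=\sum_\sigma a_\sigma\log|z_\sigma|^2+\phi ,
\end{equation}
where $z_\sigma$ is an equation of $E_\sigma$, the constants $a_\sigma$ are positive, and $\phi$ is smooth and strictly plurisubharmonic. Near $D$ such a function has no critical points, either on $X$ or on the strict transform of $C$. Thus, for large $R$, the set $\{\psi=-R\}$ is a compact strictly pseudoconvex hypersurface on which the curve cuts a transversal link. Admissible functions form a convex set.

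This set is not empty. Indeed, by negative definiteness there is an invariant divisor $Z=\sum a_\sigma E_\sigma$, $a_\sigma>0$, such that $\OO_X(-Z)$ is very ample over $V$. Let $f_1,\dots,f_m$ consist of real generators of $\pi_*\OO_X(-Z)$ and of their products with the coordinates $x_i$ of $\C^N$. They define an immersion of $X$ into $\C\P^{m-1}$. Hence $\log\rho_1$ is admissible, where $\rho_1=\sum|f_j|^2$.

The same applies to each fibre of a smooth real family. An admissible function extends to the nearby fibres, since strict plurisubharmonicity along the compact set $D$ is an open condition. A partition of unity in $\tau$ gives a smooth family of admissible functions joining $\log\rho_1$ and $\log\rho_1'$. Their level sets form a family of contact manifolds as above.

Finally, as in \cite{Varchenko}, let $\rho_0=\sum|x_i|^2$ and $\rho_t=(1-t)\rho_0+t\rho_1$. These functions are strictly plurisubharmonic on $V\setminus\{0\}$. Both $\rho_0$ and $\rho_1$ increase along each non-constant real analytic arc starting at the origin. By the curve selection lemma, there is a punctured neighbourhood of the origin in which no $\rho_t$ has a critical point on $V$ or on $C$. So the small level sets of $\rho_t$ join $L$ with the level set of $\rho_1$, and similarly for $L'$.
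\end{proof}

\section{From the topology to the real graph}\label{sec:topology}

A component $E_\sigma$ is a {\em rupture component} if it has positive genus or at least three special points. By Section~\ref{sec:deformation} we may replace $X$ by any real plumbing with the same real graph, and similarly for $X'$. We choose one in which, on each non-rupture component, the special points are among $0$ and $\infty$, the local coordinates are $z$ and $\pm1/z$, and the frames are monomial. Then the torus $S^1\times S^1$ acts near each connected union of such components, and $c$ normalizes this action.

Let $U$ be the union of the disc bundles of a small radius $\delta$, for metrics invariant under $c$ and these tori in which the frames have length one. Let $M$ be $\partial U$ without the open solid tori around the curve. It is an invariant deformation retract of $U\setminus B$, and it is the usual plumbing model of the exterior of $K$ in $L$. Put $\Pi=\pi_1(M)$. Let $\h\Pi$ be the group of all liftings of the identity and of $c$ to the universal covering $\w M$. One has the extension
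\begin{equation}\label{eqn:extension}
1\to\Pi\to\h\Pi\to\Z_2\to1 .
\end{equation}
A weak equivalence gives an orientation preserving homeomorphism $\varphi:M\to M'$ which preserves the meridians of $K$ up to sign. Fix a lifting $\w\varphi$ of it, and let $\theta:\Pi\to\Pi'$ be the induced isomorphism.

\begin{lemma}\label{lemma:extension}
Assume that the centre of $\Pi$ is trivial, or is an infinite cyclic group on which $c$ acts by $-1$. Then $\theta$ extends to an isomorphism $\theta:\h\Pi\to\h\Pi'$.
\end{lemma}

\begin{proof}
The isomorphism $\theta$ identifies the outer actions of $c$. The extensions (\ref{eqn:extension}) with a given outer action are classified by the second cohomology group of $\Z_2$ with coefficients in the centre \cite[IV.6]{Brown}. In both cases this group is zero.
\end{proof}

For a rupture component, let $E_\sigma^\circ$ be $E_\sigma$ without the open discs of radius $2\delta$ around the special points, and let $M_\sigma\subset M$ be the circle bundle over it. If $E_\sigma$ is invariant, the part of the real graph over $E^\circ_\sigma$ is the mapping cylinder of $M_\sigma\cap X_\R\to E_\sigma^\circ$. Otherwise it is just $E_\sigma^\circ$.

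The rest of $B$ consists of {\em strings} $E_0,E_1,\dots,E_{k+1}$, $k\ge0$. Here $E_0$ is a disc in a rupture component and $E_1,\dots,E_k$ are spheres with self-intersection numbers $-b_i$. The last member $E_{k+1}$ is a disc in a rupture component or a branch of the curve. If the string ends with $E_k$, we call it a {\em tail} and take for $E_{k+1}$ the fibre over the free point $0$ or $\infty$ of $E_k$.

The part of $M$ over a string (without the core circle in the case of a tail) is the product of a torus and an interval. Let $\Lambda\cong\Z^2$ be its fundamental group. If the string is invariant, define $\h\Lambda$ as in (\ref{eqn:extension}), and otherwise put $\h\Lambda=\Lambda$. The meridians $h_i\in\Lambda$ of the $E_i$ satisfy
$$
h_{i-1}+h_{i+1}=b_ih_i ,
$$
and any two consecutive ones form a basis. By minimality, $b_i\ge2$. Hence the $h_i$ are the lattice points on the compact faces of the convex hull of the non-zero lattice points in the cone spanned by $h_0$ and $h_{k+1}$ (this description is taken from \cite{PP}). There is one exception: if both ends lie on the same component and $h_0,h_{k+1}$ form a basis, then $k=1$ and $b_1=1$.

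If the torus is oriented as the boundary on the side of $E_0$, the intersection number $h_0\cdot h_{k+1}$ is non-zero and has the same sign for all strings.

\begin{lemma}\label{lemma:string}
For the part of the real graph along a string there are three possibilities.
\begin{enumerate}
\item[a)] The string is not invariant. There are no real points.
\item[b)] Each $E_i$ is invariant. Then $X_\R$ consists of four strips running along the string. They are labelled by the $\Lambda$-conjugacy classes of the involutions $s\in\h\Lambda$, and the strips $s$ and $sh_i$ are glued along one half of the real part of $E_i$.
\item[c)] The conjugation reverses the string. For $k$ even, $X_\R$ is a disc through the middle special point. For $k$ odd, $X_\R$ is empty if $\h\Lambda$ contains no involution. Otherwise it is an annulus or a M\"obius band, according to the parity of $b_{(k+1)/2}$, around the oval of the middle sphere.
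\end{enumerate}
Consider two strings such that both or neither have their ends on one component. An isomorphism $(\h\Lambda,\Lambda)\to(\h\Lambda',\Lambda')$ which preserves the first and the last meridians gives an isomorphism of their parts of the real graphs, compatible with the labels in b).
\end{lemma}

\begin{proof}
In b) the conjugation acts on each torus as a point reflection. Its four fixed points correspond to the classes of involutions in $\h\Lambda$, and they sweep out the four strips. Two fixed points lie on one meridian of $E_i$ if and only if they differ by $h_i/2$, that is, if their involutions differ by $h_i$.

In c) real points can occur only in the middle. For $k$ even the local model is $c(z,w)=(\bar w,\bar z)$. For $k$ odd, $c$ has a fixed point on the middle torus if and only if one of its liftings, which are affine maps of the plane, has order two. The real part of a line bundle on $\C\P^1$ is orientable over $\R\P^1$ if and only if its degree is even.

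For the last statement, the cone determines all $h_i$ and $b_i$, and the action of $\h\Lambda$ on $\Lambda$ distinguishes the three cases.
\end{proof}

The part over $E^\circ_\sigma$ and the part along an adjacent string meet in a circle. If this circle is invariant, they also share two segments crossing it, whose ends are the four fixed points on the boundary torus. Two orientation preserving equivariant homeomorphisms of such a figure which agree at the four ends are equivariantly isotopic. Therefore:
\begin{itemize}
\item[$(*)$] isomorphisms of the parts can be glued to an isomorphism of the real graphs if they agree at the fixed points on the boundary tori and preserve the self-intersection numbers.
\end{itemize}

For a rupture component, let $N_\sigma$ be the union of $M_\sigma$ and the solid tori of its tails. The circle action on $M_\sigma$ extends to $N_\sigma$, with one exceptional orbit for each tail, and $c$ reverses these actions. The base orbifold of $N_\sigma$ has non-positive Euler characteristic, unless $C=\emptyset$, $D$ is a sphere with three tails, and $\Pi$ is finite. So there are three classes of pairs:
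\begin{enumerate}
\item[I)] there is a rupture component and $\Pi$ is infinite;
\item[II)] $B=D$ is a cycle of spheres ($V$ is a cusp singularity);
\item[III)] $B$ is a chain and $\Pi$ is abelian, or $B=D$ is a sphere with three tails and $\Pi$ is finite.
\end{enumerate}
In class I the group $\Pi$ contains the non-abelian group $\pi_1(N_\sigma)$, whose centre is the infinite cyclic group generated by the fibre $h_\sigma$. In class II the group $\Pi$ is infinite and non-abelian, but all non-trivial elements have abelian centralizers. Thus weakly equivalent pairs belong to the same class.

\begin{proposition}\label{prop:general}
Weakly equivalent real pairs of class {\rm I} have isomorphic real graphs.
\end{proposition}

\begin{proof}
{\em The pieces.} Take one torus in each string with both ends on rupture components. These tori are incompressible, and they form a minimal family cutting $M$ into Seifert manifolds (cf.\ \cite{Neumann}). Indeed, the fibres $h_0$ and $h_{k+1}$ on the two sides are independent. The only piece with a second fibration is the twisted interval bundle over the Klein bottle, whose base is the disc with two points of order two. Its second fibre is rationally homologous to zero in it. No fibre of the adjacent piece has this property, because the intersection matrices of all subgraphs are non-degenerate.

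Such a minimal family is unique up to isotopy (the Jaco--Shalen--Johannson theorem, \cite[Theorem 1.9]{Hatcher}). So we may assume that $\varphi(N_\sigma)=N'_\sigma$ for all rupture components. Then $\varphi$ sends $h_\sigma$ to $\pm h'_\sigma$. Since $\varphi$ preserves the intersection numbers $h_0\cdot h_{k+1}$, the sign is the same for all $h_\sigma$ and for all meridians of $K$. Replacing $\varphi$ by $c\circ\varphi$ if necessary, we make it positive.

If the family of tori is empty, the centre of $\Pi$ is $\langle h_\sigma\rangle$. Otherwise it is trivial. In both cases Lemma~\ref{lemma:extension} gives $\theta:\h\Pi\to\h\Pi'$.

The map $\w\varphi$ gives a bijection between the components $\w N$ of the preimages of the pieces $N_\sigma$ in $\w M$ and those in $\w M'$, and also between their boundary planes. Both bijections are $\theta$-equivariant for the whole group $\h\Pi$. Indeed, $\w N$ is determined by its stabilizer $G\subset\Pi$, since $G$ is not abelian and the common stabilizer of two components is. A boundary plane of $\w N$ is determined by its stabilizer $\Lambda\subset G$ if the base is hyperbolic. For the twisted interval bundle there are two boundary planes, and an element of the stabilizer $\h G\subset\h\Pi$ of $\w N$ preserves each of them if and only if it acts on $\Lambda$ by $\pm1$.

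{\em The bases.} The circle action lifts to a free action of $\R$ on $\w N$. The quotient $H$ is the universal covering of the base orbifold. The group $Q=\h G/\langle h_\sigma\rangle$ acts on $H$ effectively, properly and cocompactly, by isometries of a hyperbolic or Euclidean metric with geodesic boundary.

Every isomorphism between cocompact discrete groups of isometries of the hyperbolic or Euclidean plane, reflections being allowed, is induced by a homeomorphism of the plane (\cite{Macbeath} in the first case, Bieberbach's theorem in the second). If $H$ has a boundary, we apply this to the group generated by $Q$ and the reflections in the boundary lines. The isomorphism $Q\to Q'$ extends to this group by means of the equivariant bijection of the boundary planes. We get a $\theta$-equivariant homeomorphism $g:H\to H'$ inducing that bijection. It preserves the preimages of the cone points. After an equivariant isotopy it also preserves the discs around them which correspond to the tails.

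{\em The fibres.} We lift $g$ by the averaging argument of \cite{CR}. The $\R$-equivariant maps $\w N\to\w N'$ over $g$ are the sections of a bundle of affine lines on $H$. Since $\theta(h_\sigma)=h'_\sigma$, the group $Q$ acts on this bundle by affine maps. A partition of unity gives an invariant section, that is, a $\theta$-equivariant homeomorphism $\w N\to\w N'$. Do this for one component in each $\h\Pi$-orbit and extend by equivariance.

The result descends to a homeomorphism $\Phi:\bigcup N_\sigma\to\bigcup N'_\sigma$ which commutes with $c$ and with the circle actions and maps $M_\sigma$ onto $M'_\sigma$. It preserves the orientation: on the boundary tori it induces the same maps of fundamental groups as $\varphi$, and if $N_\sigma$ is closed, it is homotopic to $\varphi$ by asphericity. So $\Phi$ gives isomorphisms of the parts of the real graphs over the $E^\circ_\sigma$.

{\em The strings.} For a tail, take the isomorphism $\h\Lambda\to\h\Lambda'$ induced by $\Phi$ on the boundary torus. It preserves $h_0$. It preserves $h_{k+1}$ up to sign, since $\Phi$ extends to the solid torus, and the sign is positive because of the orientation. Lemma~\ref{lemma:string} gives an isomorphism along the tail which agrees with $\Phi$ at the fixed points.

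For any other string, $\h\Lambda$ is the stabilizer in $\h\Pi$ of a component of its preimage, and we apply Lemma~\ref{lemma:string} to the restriction of $\theta$. At each end of the string, the lifting of $\Phi$ sends the fixed point of an involution $s\in\h\Lambda$ on the boundary plane to the fixed point of $\theta(s)$. So in case b) the isomorphisms again agree at the fixed points.

Finally, on each boundary torus of $M_\sigma$ the map $\Phi$ preserves the class $h_1$. The self-intersection number of $E_\sigma$ is the Euler number of $M_\sigma$ relative to these classes, and therefore it is preserved. Now $(*)$ yields the statement.
\end{proof}

\begin{proposition}\label{prop:cusp}
Weakly equivalent real pairs of class {\rm II} have isomorphic real graphs.
\end{proposition}

\begin{proof}
The manifold $M$ is a torus bundle over the circle. The group $\Lambda$ of the fibre is the unique maximal abelian normal subgroup of $\Pi$. The infinite cyclic covering of $U$ contains an infinite string with meridians $h_i\in\Lambda$, $i\in\Z$, which are shifted by the hyperbolic monodromy $A$. They span one of the four open sectors between the eigenlines of $A$. They are the lattice points on the boundary of the convex hull of the lattice points of this sector (\cite{Hirzebruch}, \cite{PP}); if these points form a single orbit of $A$, one has to insert the sums of neighbours.

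The quadratic form $h\cdot Ah$ depends only on the oriented manifold $M$, since reversing the circle both inverts $A$ and reverses the orientation of the fibre. Its sign on our sector is the same for all cusps, and on the two adjacent sectors it is the opposite one. Hence $\theta$ maps the sector of $X$ to the sector of $X'$ or to its negative. Replacing $\varphi$ by $c\circ\varphi$ if necessary, we may assume the former. Then $\theta$ identifies the two infinite weighted strings. By Lemma~\ref{lemma:extension} it extends to $\h\Pi$, and so it respects the actions of the liftings of $c$.

If $c$ rotates the cycle, there are no real points, and the real graph is determined by the weights. If $c$ reflects the cycle, real points occur only at the two places fixed by the reflection. By Lemma~\ref{lemma:string}\,c) they are determined by the weights and the stabilizers in $\h\Pi$. If $c$ preserves all components and special points, the preimage of $X_\R$ consists of the four strips of Lemma~\ref{lemma:string}\,b). The deck transformation permutes their labels by conjugation, and $\theta$ respects this permutation. In each case the real graphs are isomorphic.
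\end{proof}

\begin{proposition}\label{prop:finite}
Topologically equivalent real pairs of class {\rm III} have isomorphic real graphs. If $\Pi$ is not abelian, a weak equivalence suffices.
\end{proposition}

\begin{proof}
The weighted dual graphs are isomorphic. For $C=\emptyset$ this is the theorem of \cite{Neumann}. For $C\ne\emptyset$, the manifold $M$ is a solid torus or a thickened torus, and the weights are determined by the cone spanned by the two extreme meridians.

Let us check that a weak equivalence determines whether $c$ acts trivially on the dual graph. For $C\ne\emptyset$ this is seen from the action on the meridians of $K$. Let $C=\emptyset$. The map $-c_*$ permutes the meridians of the $E_\sigma$ in $H_1(L)$ in the same way as $c$ permutes the components. So it is enough to show that two dead ends exchanged by $c$ have different meridians.

Suppose that the meridians are equal. Then there is an integral cycle $Y$ whose intersection numbers are $1$ and $-1$ with the two dead ends and $0$ with all other components. It is unique and therefore anti-invariant. Let $y_1,\dots,y_m$ be its coefficients on one of the two exchanged arms, starting from the dead end. Put $y_0=\pm1$ with the appropriate sign. One has
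$$
y_{i-1}=b_iy_i-y_{i+1}\quad(1\le i\le m),\qquad y_{m+1}\in\{0,-y_m\}.
$$
Thus $y_m\neq0$, and $b_i\ge2$ gives $1\le|y_m|<\dots<|y_1|<|y_0|$, a contradiction.

All non-trivial involutions of such a weighted graph are conjugate. Hence the dual graphs are isomorphic together with their involutions. For a chain, the description in Lemma~\ref{lemma:string} shows that the only further invariant is whether $X_\R$ is empty. (For a single sphere without special points this is clear directly.) This property is preserved by a topological equivalence.

If $\Pi$ is not abelian, $D$ is a sphere with three tails. The projective isomorphism of the central spheres matching the three special points is unique, and therefore it commutes with $c$. It lifts to a real isomorphism of the normal bundles, since their degrees are equal. This gives an equivariant isomorphism $M_\sigma\to M'_\sigma$ preserving $h_0$ and $h_1$, and hence all $h_i$, for each tail. It remains to apply Lemma~\ref{lemma:string} and $(*)$.
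\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Propositions~\ref{prop:deformation} and \ref{prop:contact} give 1)$\Rightarrow$2)$\Rightarrow$3). Propositions~\ref{prop:general}, \ref{prop:cusp} and \ref{prop:finite} give 4)$\Rightarrow$1) in general and 5)$\Rightarrow$1) for non-abelian $\Pi$.
\end{proof}

In the recent preprint \cite{OpenAI}, it is proved that every holomorphic one-parameter family of isolated hypersurface singularities in $\C^3$ with constant Milnor number is topologically trivial, by a trivialization preserving the parameter and the origin. Theorem~\ref{theo:main} turns this into a real statement, although the trivialization need not commute with the conjugation.

\begin{corollary}
Let $f_t(x,y,z)$, $t\in[0,1]$, be a real analytic family of germs with $f_t(0)=0$ and with a constant finite Milnor number. Then the surfaces $V_t=\{f_t=0\}\subset\C^3$ have isomorphic real graphs and equivariantly contactomorphic links.
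\end{corollary}

\begin{proof}
The statement is local in $t$. If $V_{t_0}$ has a finite local fundamental group, it is smooth or a simple singularity. Its $\mu$-constant stratum in the miniversal deformation is then a point, and the family is analytically trivial over $\R$ near $t_0$.

Otherwise, the trivialization turns the conjugations of the $V_t$ into a continuous family of involutions of the germ $V_{t_0}$. So it gives an orientation preserving homotopy equivalence of the links which commutes with $c$ up to homotopy. The links are Haken manifolds or aspherical Seifert manifolds, and a homotopy equivalence between such manifolds is homotopic to a homeomorphism (\cite{Waldhausen}, \cite{CR}). Thus the germs are weakly equivalent, and Theorem~\ref{theo:main} applies.
\end{proof}

\begin{remark}
Every real plumbing with a negative definite intersection matrix resolves a real pair, and a given weighted dual graph carries only finitely many real graphs. So Theorem~\ref{theo:main} gives a finite list of the real forms of each complex topological type. For example, a cyclic quotient singularity with a non-symmetric chain has one real form. With a symmetric chain of length at least two it has three if there is a middle component with even self-intersection number, and two otherwise. With a single curve it has two or one, according as the self-intersection number is even or odd.
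\end{remark}

\begin{remark}
The condition on the group in Theorem~\ref{theo:main} cannot be dropped. For both surfaces $x^2+y^2\pm z^2=0$ the conjugation of the link $\R\P^3$ is homotopic to the identity, but only one of the two links has real points. Note also that 2) is a deformation of the resolution. In general it cannot be contracted to a flat deformation of the germ, since the geometric genus is not determined by the graph.
\end{remark}

\begin{remark}\label{rem:series}
Consider the plane curves
$$
(y^2-x^3)(y^2-2x^3)=0\qquad\text{and}\qquad(y^2-x^3)(y^2+x^3)=0 .
$$
They have the same dual graph, and $c$ acts on it trivially. All their branches are real, so their filtrations on the real functions have the same Hilbert function as those on the complex ones. Hence their classical Poincar\'e series in the sense of \cite{CDG} coincide, and so do their real ones. On the rupture component, in the coordinate $y^2/x^3$, the tails are attached at $0$ and $\infty$, and the branches are attached at $1,2$ and at $1,-1$ respectively. The cyclic orders are different. By Theorem~\ref{theo:main} the two curves are not even weakly equivalent. Thus, for several branches, a series which determines the real topology in the present sense has to use more than the dimensions of the spaces of the filtration.
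\end{remark}

\end{document}
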